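\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\mir}[1]{\overline{#1}}

\title{Upsilon and cosmetic surgeries of mostly positive knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the Upsilon invariant of positive knots grows linearly with their genus. We deduce that a knot with a diagram of genus $g>0$ and at most $g/12$ negative crossings has no chirally cosmetic surgeries along slopes of opposite signs. For these knots, and in particular for all non-trivial positive knots, this confirms a conjecture of Ichihara, Ito and Saito.
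\end{abstract}
\maketitle

\section{Introduction}

Two Dehn surgeries along distinct slopes on a knot are \emph{chirally cosmetic} if the resulting manifolds are related by an orientation-reversing homeomorphism. The classical examples are the slopes $\pm r$ on an amphichiral knot, and certain slopes of equal sign on the torus knots $T_{2,n}$. Ren recently found examples on chiral hyperbolic knots, again with slopes $\pm r$~\cite{Ren}. Ichihara, Ito and Saito conjecture that two slopes of opposite signs and different absolute values are never chirally cosmetic~\cite[Conjecture~2(iii)]{IIS}; see also the question of Varvarezos~\cite[Question~1.3]{Va}. This has remained open even for positive knots. Opposite signs have been excluded for L-space knots and odd alternating pretzel knots~\cite{Va}, for positive two-bridge knots~\cite{Ito3}, and for special alternating knots with more than 63 twist regions~\cite{Ito2}. We treat all positive knots, and we allow a number of negative crossings proportional to the genus of the diagram, that is, of the surface produced by Seifert's algorithm.

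\begin{theorem}\label{T1}
Let $K$ be a knot with a diagram of genus $g>0$ that has at most $g/12$ negative crossings. Then $K$ has no chirally cosmetic surgeries along slopes of opposite signs. If $K$ is not an L-space knot, then it has no chirally cosmetic surgeries at all.
\end{theorem}

The last statement applies whenever $K$ is not fibred~\cite{Ni}. Some hypothesis on the negative crossings is necessary, as amphichiral knots show. We control them by means of a linear estimate for the invariant $\upsilon(K)=\Upsilon_K(1)$ of Ozsv\'ath, Stipsicz and Szab\'o~\cite{OSS1}.

\begin{theorem}\label{T2}
Every non-trivial positive knot $K$ satisfies
\[ \frac{1}{12}\,g(K) < -\upsilon(K) \le g(K). \]
\end{theorem}

The model for this result is the linear bound on the signature of positive links due to Baader, Dehornoy and Liechti~\cite{BDL}. Their idea is to estimate the signature from each of the two checkerboard surfaces, to gain a definite amount from faces of non-negative framing selected with the four-colour theorem, and to add the two estimates so that the remaining terms cancel. We follow this plan, counting the faces as in Ito's refinement~\cite{Ito1}. Since $\upsilon$ is not the signature of a form, we replace their linear algebra by surgery on the checkerboard surfaces in the 4-ball.

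Theorem~\ref{T2} will imply that the knots of Theorem~\ref{T1} satisfy $V_0(\mir K)=0<V_0(K)$, where $\mir K$ is the mirror image and $-2V_0$ is the correction term of $+1$-surgery. For positive knots, this is well known. It remains to prove the following criterion, which does not refer to diagrams.

\begin{theorem}\label{T3}
Let $K$ be a non-trivial knot with $V_0(\mir K)=0$. If two slopes $r>0>r'$ on $K$ are chirally cosmetic, then $r'=-r$ and $V_0(K)=0$.
\end{theorem}

Comparing correction terms is the method of Ni and Wu for purely cosmetic surgeries~\cite{NW}. In our situation the two surgeries involve different lens spaces, and the comparison becomes a problem about arithmetic progressions.

Section~2 collects what we need from Heegaard Floer theory. We prove Theorems~\ref{T2},~\ref{T3} and~\ref{T1} in Sections~3,~4 and~5, in this order.

\section{The invariants $\upsilon$ and $V_0$}

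We use a reduced model of the complex $CFK^\infty(K)$ over $\ZZ/2$. It has a basis of elements $U^ax$, where $a\in\ZZ$ and $x$ runs through a basis of $\widehat{HFK}(K)$. If $x$ has Maslov grading $M$ and Alexander grading $A$, then $U^ax$ has grading $M-2a$ and lies at the point $(i,j)=(-a,A-a)$. The differential increases neither coordinate. A \emph{generating cycle} is a cycle of grading zero that is not a boundary.

The number $V_0(K)\ge0$ is the least $s$ such that some generating cycle is supported in $\{i\le s,\ j\le s\}$. The number $-\upsilon(K)$ is the least $s$ such that some generating cycle is supported in $\{i+j\le s\}$~\cite{Liv}. In particular,
\begin{equation}\label{E:upsV}
-\upsilon(K)\le 2V_0(K).
\end{equation}
Both are concordance invariants, and $V_0$ is subadditive under connected sum, by the K\"unneth formula. We also use the following facts.

\begin{enumerate}
\item[(a)] We have $\upsilon(\mir K)=-\upsilon(K)$ and $|\upsilon(K)|\le g(K)$. Changing a positive crossing to a negative one increases $\upsilon$ by $0$ or $1$~\cite{OSS1}.
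\item[(b)] If $K$ has a diagram with only negative crossings, then $M\ge0$ on $\widehat{HFK}(K)$. Indeed, a negative crossing contributes $0$ or $1$ to the Maslov grading of a Kauffman state~\cite{OS2}. By the symmetry $(M,A)\mapsto(M-2A,-A)$ of $\widehat{HFK}$, we then also have $M-2A\ge0$.
\item[(c)] If a knot $J$ has smooth 4-genus at most $k$, then $V_0(J\,\#\,\mir{T_{2,2k+1}})=0$. This is due to Sato~\cite{Sato}; see also~\cite{JZ}. The knot $T_{2,2k+1}$ and the sum of $k$ positive trefoils are interchangeable here, since their complexes agree up to an acyclic summand.
\end{enumerate}

\subsection{Checkerboard surfaces}
For a connected smooth surface $F$ in the 4-ball with boundary $K$, set $\mu(F)=-\frac12e(F)$, where $e(F)$ is the normal Euler number. We adopt the convention of~\cite{BDL} that positive knots have positive signature. For a spanning surface $S\subset\Sph^3$ with Goeritz form $G_S$, pushed into the 4-ball, the formula of Gordon and Litherland~\cite{GL} reads $\sigma(K)=\mathrm{sign}(G_S)+\mu(S)$. Its counterpart for $\upsilon$ is the inequality~\cite[Theorem~1.1]{OSS2}
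\begin{equation}\label{E:OSS}
-2\upsilon(K)\ge\mu(F)-b_1(F).
\end{equation}

Let $D$ be a reduced knot diagram. We call a corner of a face \emph{coherent} if one of its two edges points into the crossing and the other one points out of it. At each crossing, two opposite corners are coherent and the other two are incoherent. Every face has an even number of incoherent corners.

Let $S$ be the surface formed by the black faces of a checkerboard colouring. Then $b_1(S)+1$ is the number of white faces, and $\mu(S)$ is the sum of the signs of the crossings whose white corners are coherent~\cite{GL}. Each white face $R$ is encircled by a simple closed curve $\gamma_R$ on $S$. The \emph{framing} $G_S(\gamma_R,\gamma_R)$ is the sum of the signs at the incoherent corners of $R$, minus the sum of the signs at its coherent corners. A neighbourhood of $\gamma_R$ in $S$ is an unknotted band with this number of half twists.

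\subsection{Surgery formulas}
The number $V_0(K)$ is the first term of a sequence of integers $V_k=V_k(K)\ge0$ with $V_k-V_{k+1}\in\{0,1\}$. The least $k$ with $V_k=0$ is denoted by $\nu^+(K)$. For coprime $p,q>0$, let $L(p,q)$ be the $p/q$-surgery on the unknot. There is an affine identification of $\Spinc(\Sph^3_{p/q}(K))$ with $\ZZ/p$ such that, for $0\le i<p$,
\begin{equation}\label{E:NW}
d(\Sph^3_{p/q}(K),i)=d(L(p,q),i)-2\max\{V_{\lfloor i/q\rfloor},V_{\lceil(p-i)/q\rceil}\};
\end{equation}
see~\cite[Proposition~1.6]{NW}. For $p>q$ and $0\le i<p+q$, we have~\cite[Proposition~4.8]{OS1}
\[ d(L(p,q),i)=\frac{(2i+1-p-q)^2}{4pq}-\frac14-d(L(q,p),i), \]
with labels read modulo $p$ and $q$, respectively. It follows that, for $0\le i<p$,
\begin{equation}\label{E:saw}
d(L(p,q),i+q)-d(L(p,q),i)=\frac{2i+1-p}{p}.
\end{equation}

Let $W$ be a positive definite cobordism with $b_1(W)=0$ from a rational homology sphere $Y_0$ to another one, $Y_1$. If a $\Spinc$ structure on $W$ has Chern class $c$ and restrictions $\mathfrak s_0$ and $\mathfrak s_1$, then~\cite{OS1}
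\begin{equation}\label{E:def}
\frac{c^2-b_2(W)}{4}-d(Y_1,\mathfrak s_1)+d(Y_0,\mathfrak s_0)\in 2\ZZ_{\ge0}.
\end{equation}

Finally, a non-trivial knot has integer invariants $\hat\nu=2\tau-\varepsilon$ and $r_0>0$ such that, for coprime $p>0$ and $q\ne0$,
\begin{equation}\label{E:rank}
\dim\widehat{HF}(\Sph^3_{p/q}(K))=|p-q\hat\nu|+|q|\,r_0;
\end{equation}
see~\cite[Proposition~9.6]{OS3} and~\cite[Section~2.1]{Va}. We have $\hat\nu(\mir K)=-\hat\nu(K)$. If $\hat\nu(K)>0$, then the invariant $\nu(K)$ of~\cite{OS3} is positive. It is a lower bound for $\nu^+(K)$~\cite{HW}, so $V_0(K)>0$ in this case.

\section{Proof of Theorem~\ref{T2}}

The upper bound is part of~(a). Let $D$ be a reduced positive diagram of $K$ with $c$ crossings and $s$ Seifert circles, so that $2g(K)=c-s+1$ by Cromwell's theorem~\cite{Cr}. We call a face \emph{good} if it has at least as many incoherent corners as coherent ones, and \emph{bad} otherwise. Good faces improve the bound~\eqref{E:OSS}.

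\begin{lemma}\label{L:surgery}
Let $S$ be the black surface of $D$, and let $R_1,\dots,R_k$ be good white faces, no two of which meet at a crossing. Then
\[ -2\upsilon(K)\ge\mu(S)-b_1(S)+2k. \]
\end{lemma}

\begin{proof}
The curves $\gamma_{R_i}$ have non-negative framings. Changing the crossing at an incoherent corner of $R_i$ from positive to negative lowers the framing of $\gamma_{R_i}$ by two. It does not affect $\mu(S)$, $b_1(S)$ or the framings of the other curves $\gamma_{R_j}$. By such changes we obtain a knot $K'$ with a black surface $S'$ on which all $k$ framings are $0$ or $1$. By~(a), we have $-\upsilon(K)\ge-\upsilon(K')$.

Let $N_i\subset S'$ be a thin neighbourhood of $\gamma_{R_i}$. It is an unknotted band, either untwisted or with one half twist. The closed faces $R_i$ are disjoint, so these bands lie in disjoint balls and their boundaries form an unlink. Push $S'$ into the 4-ball, push the bands further in, and replace them by disjoint discs bounded by this unlink. Call the result $F$.

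The only relation modulo two among the curves around the white faces is that their sum vanishes. The $R_i$ are not all the white faces, since two distinct white faces meet at each crossing. Hence the $\gamma_{R_i}$ are independent in $H_1(S';\ZZ/2)$. As $\partial S'$ is connected, they do not separate $S'$, and $F$ is connected.

Replacing an untwisted annulus lowers $b_1$ by two and leaves $\mu$ unchanged. For a M\"obius band $N_i$, the formula of Gordon and Litherland applied to the unknot $\partial N_i$ gives $0=1+\mu(N_i)$. Replacing it therefore lowers $b_1$ by one and raises $\mu$ by one. Altogether,
\[ \mu(F)-b_1(F)=\mu(S)-b_1(S)+2k, \]
and the lemma follows from~\eqref{E:OSS} for $K'$.
\end{proof}

We now count the good faces of both colours. Since $D$ is reduced, it has no face with a single corner. The number of incoherent corners of a face is even, so a bad face either has at least three coherent corners, or is a bigon with two coherent corners. Such a bigon is bounded by a Seifert circle. A Seifert circle bounds at most one of them, because there are incoherent corners on its other side. There are $2c$ coherent corners in total, so the number of bad faces is at most $(2c+s)/3$. As there are $c+2$ faces, at least
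\[ \frac{c-s}{3}+2=\frac{2g(K)+5}{3} \]
of them are good.

Join two faces of the same colour whenever they meet at a crossing. This defines two planar graphs without loops. By the four-colour theorem~\cite{AH}, we can select a quarter or more of the good faces in such a way that no two of them are joined. Suppose that $k_w$ of the selected faces are white and $k_b$ are black. We apply Lemma~\ref{L:surgery} to the black surface $S_b$ and, with the colours exchanged, to the white surface $S_w$. Each crossing contributes to exactly one of $\mu(S_b)$ and $\mu(S_w)$, so these numbers add up to $c$. The Betti numbers of the two surfaces add up to $c$ as well. The sum of the two estimates is therefore
\[ -4\upsilon(K)\ge c-c+2(k_w+k_b)\ge\frac{2g(K)+5}{6}. \]
Hence $-\upsilon(K)\ge(2g(K)+5)/24>g(K)/12$.

\section{Proof of Theorem~\ref{T3}}

By homology, the two slopes have the same numerator. Write $r=p/q$ and $r'=-p/n$ in lowest terms, with $p,q,n>0$. Our assumption is that there is an orientation-preserving homeomorphism
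\[ Y:=\Sph^3_{p/q}(K)\cong\Sph^3_{p/n}(\mir K). \]
All the numbers $V_k(\mir K)$ vanish. By~\eqref{E:NW}, there is an affine bijection
\[ \psi\colon\Spinc(Y)\to\Spinc(L(p,n)) \]
that preserves correction terms.

Since $V_0(\mir K)=0$, we have $\hat\nu=\hat\nu(K)\ge0$. Formula~\eqref{E:rank} gives
\[ |p-q\hat\nu|+qr_0=p+n\hat\nu+nr_0. \]
If $\hat\nu=0$, then $q=n$. Summing~\eqref{E:NW} over all $i$ and using $\psi$, we then find $V_0(K)=0$, which is the assertion of the theorem. If $\hat\nu>0$, then $|p-q\hat\nu|<p+q\hat\nu$, so $q>n$. Moreover $V_0(K)>0$. From now on we assume
\[ q>n\ge1 \quad\text{and}\quad \nu:=\nu^+(K)\ge1, \]
and we derive a contradiction.

\subsection{A lower bound for the slope}
The next lemma is a variant of Greene's genus bound~\cite{Gr}, which McCoy extended to non-integer slopes~\cite{Mc}. We have no sharp 4-manifold at our disposal, so we glue lattices and use Elkies' theorem in place of Donaldson's.

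\begin{lemma}\label{L:slope}
We have $p/q>2\nu+1$.
\end{lemma}

\begin{proof}
Expand $p/q$ as a negative continued fraction with first entry $a=\lceil p/q\rceil$ and all other entries at least $2$. Attaching 2-handles with these framings along $K$ and a chain of unknots, we obtain a simply connected 4-manifold $X$ bounded by $Y$. Its intersection lattice $Q$ is positive definite of determinant $p$. Let $l$ be its rank and let $v\in Q$ be the class of the first handle, so that $v\cdot v=a$.

The $\Spinc$ structures on $X$ correspond to the characteristic covectors $c\in Q^*$. Suppose that $c$ restricts to $\mathfrak s$ on $Y$, and set $j=c\cdot v$. If $|j|\le a$, then by~\eqref{E:NW} the restriction of $c$ to $\Sph^3_a(K)$ has correction term $\frac14(j^2/a-1)-2V_{(a-|j|)/2}$. Applying~\eqref{E:def} to the cobordism formed by the other handles, we get
\begin{equation}\label{E:sharp}
\frac{c\cdot c-l}{4}\ge d(Y,\mathfrak s)+2V_{(a-|j|)/2}.
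\end{equation}

Let $Q'$ be the lattice, of rank $l'$, of a positive definite linear plumbing bounded by $-L(p,n)$, and set $N=l+l'$. Let $\Lambda\subset Q^*\oplus Q'^*$ consist of the pairs whose restrictions to the boundaries correspond under the isomorphism $H^2(Y)\cong H^2(L(p,n))$ underlying $\psi$. It contains $Q\oplus Q'$ with index $p$. We call a pair $z=(c,c')$ of characteristic covectors \emph{matched} if their restrictions correspond under $\psi$. The matched pairs form a coset of $2\Lambda$. We apply~\eqref{E:def} to both 4-manifolds and add. The correction terms cancel, so every matched pair satisfies
\[ z\cdot z-N\in8\ZZ_{\ge0}. \]
Comparing $z$ with $z+2x$ shows that $z\cdot x+x\cdot x$ is even for all $x\in\Lambda$. By polarisation, $\Lambda$ is integral. It is therefore unimodular, and the matched pairs are exactly its characteristic vectors. None of them has square less than $N$. Elkies' theorem~\cite{El} states that a positive definite unimodular lattice of rank $N$ with this property is $\ZZ^N$.

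Write $v=(v_1,\dots,v_N)$, and choose $z\in\{\pm1\}^N$ such that $j=z\cdot v$ equals $\sum|v_i|$. Then $0\le j\le\sum v_i^2=a$ and $z\cdot z=N$. Adding~\eqref{E:sharp} to the inequality~\eqref{E:def} for the plumbing gives $V_{(a-j)/2}=0$, that is, $a-j\ge2\nu$. In particular $a>j$, so some $|v_i|$ is at least $2$, and $j\ge2$. Hence $p/q>a-1\ge2\nu+1$.
\end{proof}

\subsection{An arithmetic progression}
We now derive an identity of the kind known for the Alexander polynomials of knots with lens space surgeries; compare~\cite{Ra}. Define
\[ \Delta(t)=\sum_{|k|\le\nu}\delta_kt^{k+\nu},\qquad \delta_k=V_{|k+1|}-2V_{|k|}+V_{|k-1|}+\begin{cases}1&k=0,\\0&k\ne0.\end{cases} \]
By Lemma~\ref{L:slope}, the blocks $\{kq,\dots,kq+q-1\}$ with $|k|<\nu$ are disjoint modulo $p$. The maximum in~\eqref{E:NW} equals $V_{|k|}$ on the $k$-th block and vanishes outside the blocks. Together with~\eqref{E:saw}, this shows that the function $f(i)=d(\Sph^3_{p/q}(K),i)$ satisfies
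\begin{equation}\label{E:second}
f(i+q+1)-f(i+q)-f(i+1)+f(i)=\frac2p-2\sum_{k\,:\,i\equiv kq-1}\delta_k,
\end{equation}
where the congruence is modulo $p$. The same formula holds in the labels of $L(p,n)$, with $n$ in place of $q$ and with $\Delta=1$.

Identify $\Spinc(Y)$ affinely with $\ZZ/p$ in such a way that raising the label $i$ by $q$ becomes the translation by $1$. Raising $i$ by one is then the translation by a unit $u$. Raising the label of $L(p,n)$ by one is the translation by a unit $m$, and raising it by $n$ is the translation by $b=mn$. Encode the correction terms of $Y$ as the element $\Phi=\sum_e d(Y,e)\,t^e$ of $\QQ[t]/(t^p-1)$. We write $\doteq$ for equality in this ring up to a power of $t$, and we set $[m]_t=1+t+\dots+t^{m-1}$. The two versions of~\eqref{E:second} become
\begin{align*}
(1-t^u)(1-t)\,\Phi&\doteq\tfrac2p[p]_t-2\Delta(t),\\
(1-t^m)(1-t^b)\,\Phi&\doteq\tfrac2p[p]_t-2.
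\end{align*}
The second relation is preserved when $m$ and $b$ both change sign. Since $p>2$, we may assume $0<m<p/2$.

Choose $0<m'<p$ with $m'b\equiv u$ modulo $p$. Multiply the first relation by $[m]_t$ and the second one by $[m']_{t^b}$. Both left-hand sides become $(1-t^u)(1-t^m)\Phi$, so
\[ \tfrac{m}{p}[p]_t-\Delta(t)[m]_t\doteq\tfrac{m'}{p}[p]_t-[m']_{t^b}. \]
The fractional parts of the coefficients show that $m'=m$. Therefore
\begin{equation}\label{E:AP}
\Delta(t)\,[m]_t\doteq[m]_{t^b}.
\end{equation}

In the power series $\Delta(t)/(1-t)$, the coefficient of $t^{k+\nu}$ is $V_{|k|-1}-V_{|k|}$ for $k<0$ and $1-V_k+V_{k+1}$ for $k\ge0$. Thus this series equals $\sum_{e\in\Gamma}t^e$ for a set $\Gamma$ of non-negative integers that contains $0$ and all $e\ge2\nu$, but not $2\nu-1$. The polynomial
\[ \Delta(t)[m]_t=\sum_{e\in\Gamma}(t^e-t^{e+m}) \]
has degree $\ell=2\nu+m-1$. We have $\ell<p-1$, because $m<p/2$ and $2\nu+1<p/q\le p/2$. So no terms are identified modulo $t^p-1$, and by~\eqref{E:AP} all coefficients are $0$ or $1$. It follows that $\Gamma+m\subset\Gamma$, and that the set of exponents $E=\Gamma\setminus(\Gamma+m)$ has the following properties.
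\begin{enumerate}
\item[(i)] $E$ is contained in $[0,\ell]$ and contains $0$ and $\ell$.
\item[(ii)] No two elements of $E$ are congruent modulo $m$.
\item[(iii)] Modulo $p$, the set $E$ is an arithmetic progression with $m$ terms and difference $b=mn$.
\end{enumerate}
In particular $m\ge2$. Since $mn$ is coprime to $p$, there are two cases.

\medskip
\emph{Case 1: $mn<p$.} As integers, successive terms of the progression differ by $mn$ or by $mn-p$. The first possibility is excluded by~(ii). With $\beta=p-mn$, we obtain $\ell=(m-1)\beta$, that is, $2\nu=(m-1)(\beta-1)$. Hence $\beta\ge2$. Lemma~\ref{L:slope} now gives
\[ p>q(2\nu+1)=qm+q(m-1)(\beta-2)\ge qm+\beta-2\ge(q-1)m+\beta\ge p, \]
where the last step uses $n\le q-1$. This is a contradiction.

\medskip
\emph{Case 2: $mn>p$.} Then $n\ge2$, so $q\ge3$. Moreover $m>p/n>p/q>2\nu+1$. The set $E$ contains all integers from $2\nu$ to $m-1$, of which there are at least two. It contains neither $2\nu-1$ nor $m$. By~(i), its complement in $\ZZ/p$ has at least three maximal runs of consecutive residues: one through $2\nu-1$, one through $m$, and the run from $\ell+1$ to $p-1$. The last one has length $p-m-2\nu$.

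Since $E$ contains two consecutive integers, (iii) provides $0<h<m$ with $hb\equiv\pm1$ modulo $p$. Thus $E$ is the set of residues $e$ such that $he$ lies in a certain cyclic interval $I$ of $m$ residues. As $e$ runs once through $\ZZ/p$, the residue $he$ winds $h$ times around $\ZZ/p$ in steps of size $h$. These steps are shorter than both $I$ and its complement. Hence the complement of $E$ consists of exactly $h$ runs, each of length at most $\lceil(p-m)/h\rceil$. We conclude that $h\ge3$ and
\[ p-m-2\nu\le\frac{p-m+2}{3}. \]
This yields $p<2(p-m)\le6\nu+2$. But Lemma~\ref{L:slope} gives $p>q(2\nu+1)\ge6\nu+3$. This contradiction completes the proof of Theorem~\ref{T3}.

\section{Proof of Theorem~\ref{T1}}

Let $k\le g/12$ be the number of negative crossings of the given diagram, and let $K_+$ be the knot obtained by making all of them positive. The Seifert circles do not change, so $K_+$ is a positive knot of genus $g$~\cite{Cr}. By Theorem~\ref{T2},
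\begin{equation}\label{E:margin}
-\upsilon(K_+)>k.
\end{equation}
It follows from~(a) that $\upsilon(K)<0$. Hence $K$ is non-trivial, and $V_0(K)>0$ by~\eqref{E:upsV}. To show that $V_0(\mir K)=0$, we compare $K_+$ with the torus knot $T=T_{2,2k+1}$.

\begin{lemma}\label{L:stair}
We have $V_0(T\,\#\,\mir{K_+})=0$.
\end{lemma}

\begin{proof}
By~\eqref{E:margin}, the complex $CFK^\infty(\mir{K_+})$ has a generating cycle $z$ supported in $\{i+j\le-k\}$. A basis element of grading zero lies at a point of the form $(-M/2,A-M/2)$. By~(b), both coordinates are non-positive. We can therefore write $z=z_0+\dots+z_k$, with $z_a$ supported in $\{i\le-a,\ j\le a-k\}$.

The complex of $T$ is a staircase. It has generating cycles $y_0,\dots,y_k$, with $y_a$ at $(a,k-a)$, and elements $x_1,\dots,x_k$, with $x_a$ at $(a,k-a+1)$ and $\partial x_a=y_{a-1}+y_a$. Set $Z_a=z_a+\dots+z_k$. Then
\[ y_0\otimes z+\partial\Big(\sum_{a=1}^kx_a\otimes Z_a\Big)=\sum_{a=0}^ky_a\otimes z_a+\sum_{a=1}^kx_a\otimes\partial Z_a \]
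is a generating cycle for $T\,\#\,\mir{K_+}$. The terms $y_a\otimes z_a$ are supported in $\{i\le0,\ j\le0\}$. The chain $\partial Z_a$ is supported in $\{i\le-a\}$. It equals $\partial(z_0+\dots+z_{a-1})$, so it is also supported in $\{j\le a-1-k\}$. Hence the terms $x_a\otimes\partial Z_a$ are supported in $\{i\le0,\ j\le0\}$ as well.
\end{proof}

A crossing change can be realised by a cobordism of genus one, so $J=\mir K\,\#\,K_+$ has smooth 4-genus at most $k$. The knot $\mir K$ is concordant to the connected sum of $J\,\#\,\mir T$ and $T\,\#\,\mir{K_+}$. By subadditivity, fact~(c) and Lemma~\ref{L:stair},
\[ V_0(\mir K)\le V_0(J\,\#\,\mir T)+V_0(T\,\#\,\mir{K_+})=0. \]
Since $V_0(K)>0$, Theorem~\ref{T3} excludes slopes of opposite signs. Finally, Ozsv\'ath and Szab\'o proved that two distinct slopes of the same sign can only give homeomorphic manifolds if these are L-spaces~\cite[Theorem~9.8]{OS3}. This proves the second statement of Theorem~\ref{T1}.

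\begin{remark}
We do not prove the conjecture of Ichihara, Ito and Saito for all knots. Theorem~\ref{T3}, applied to $K$ and to $\mir K$, shows that a counterexample would need both $V_0(K)>0$ and $V_0(\mir K)>0$. Nor do we treat slopes of the same sign on L-space knots. The constant $1/12$ enters Theorem~\ref{T1} only through~\eqref{E:margin}, so any improvement of Theorem~\ref{T2} carries over.
\end{remark}

\end{document}
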